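\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\detR}{\operatorname{det}_{\R}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[On the spectra of some non-cyclic spherical space forms]
{On the spectra of some spherical space forms with non-cyclic fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct isospectral spherical space forms with non-cyclic
fundamental group that are not strongly isospectral, which answers a
question of Colantonio and Lauret. The first pair has dimension $15$
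and binary dihedral fundamental group of order $52$. For every $p$
there are also pairs with binary dihedral group that are isospectral
on forms of degree at most $p$, but not on $(p+1)$-forms. We then show
that such examples are abundant: all but finitely many of the groups
that act freely and isometrically on a given sphere are the
fundamental groups of large families of space forms, in higher
dimension, that are isospectral on all tensors up to a prescribed
order and pairwise not strongly isospectral.
\end{abstract}

\maketitle

\section{Introduction}

The Laplace spectrum of a spherical space form $\G\backslash S^{2n-1}$
is encoded in the rational function
\begin{equation}\label{molien}
\sum_{k\ge0}\dim \HH_k^\G\,z^k=\frac{1-z^2}{|\G|}\sum_{g\in\G}
\frac1{\detR(1-zg)},
\end{equation}
where $\HH_k$ is the space of harmonic polynomials of degree $k$ on
$\R^{2n}$, see \cite{ik80}. Two such sums certainly agree if the groups
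are {\em almost conjugate}, i.e., if there is a bijection between them
that preserves characteristic polynomials. This is the mechanism of
Sunada's theorem \cite{su}, and it gives much more than the equality of
two spectra:

\begin{defi}
Two closed Riemannian manifolds are {\em strongly isospectral} if every
natural, self-adjoint, strongly elliptic differential operator, acting
on the sections of a natural vector bundle, has the same spectrum on
both.
\end{defi}

By a theorem of Pesce \cite{pe}, two spherical space forms are strongly
isospectral if and only if their groups are almost conjugate.

For cyclic groups, it has long been known that the sums (\ref{molien})
can agree without agreeing term by term. Almost conjugate cyclic groups
are conjugate, and yet Ikeda found isospectral lens spaces that are not
isometric \cite{ik80}. Later he found lens spaces that are isospectral
on forms up to any given degree, and not in the next one \cite{ik88}.
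Lauret, Miatello and Rossetti gave non-isometric lens spaces that are
isospectral on forms of all degrees \cite{lmr}.

For non-cyclic groups, the isospectral pairs constructed by Ikeda
\cite{ik83} and studied by Gilkey \cite{gi} and Wolf \cite{wo} come from
almost conjugate groups. Colantonio and Lauret recently showed that
isospectral spherical space forms need not have isomorphic fundamental
groups, and they asked \cite[Question 5.5]{cl}:

\smallskip
{\em Are there isospectral spherical space forms with non-cyclic
fundamental groups that are not strongly isospectral?}
\smallskip

We show that the answer is yes. In Theorem \ref{dih} we give two
quotients of $S^{15}$ by the binary dihedral group of order $52$ that
are isospectral on functions, but not on $1$-forms. The same theorem
gives, for each $p$, non-cyclic pairs whose spectra on forms first
differ in degree $p+1$. Dimension $15$ alone contains infinitely many
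examples, by Corollary \ref{inf}.

Our main result, Theorem \ref{main}, shows that this has little to do
with the particular group. Fix a sphere $S^m$ and integers $\ell,r$.
Then every sufficiently large group $\G$ that acts freely and
isometrically on $S^m$ is the fundamental group of at least $|\G|^r$
spherical space forms, of a common dimension, that are isospectral for
all natural operators on tensors of order less than $\ell$, while no two
of them are strongly isospectral. This applies, for instance, to all but
finitely many fundamental groups of spherical $3$-manifolds.

The basic device is due to Ikeda \cite{ik80,ik88}. He describes a lens
space by the few rotation angles that it does {\em not} use, which turns
the terms of (\ref{molien}) into polynomials over a cyclotomic
denominator. We apply this to the Galois orbit of an irreducible fixed
point free representation of an arbitrary group. To control the
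resulting sums over all the elements, we show that the group is covered
by the conjugates of a bounded number of cyclic subgroups. A counting
argument then produces the families. The classification of fixed point
free groups is not used.

The paper is organized as follows. In Section \ref{basics} we introduce
a series in several variables and determine which spectra it controls.
In Section \ref{compl} we give an arithmetic criterion for two such
series to coincide, and we work out the binary dihedral case. Theorem
\ref{main} is stated and proved in Section \ref{bounded}.

\section{Spherical space forms: basics and the generating series}\label{basics}

A unitary representation of a finite group is {\em fixed point free} if
no element other than the identity has the eigenvalue $1$. Its image
$\G\subset U(n)\subset SO(2n)$ then acts freely on $S^{2n-1}$. We use
two elementary facts about such a representation.
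\begin{itemize}
\item All the eigenvalues of an element of order $e$ are {\em primitive}
$e$-th roots of unity, since otherwise a non-trivial power of it would
have a fixed vector.
\item Every abelian subgroup is cyclic, since it acts faithfully on a
complex line.
\end{itemize}
We write $\det$ for the complex determinant and $\detR$ for the real
one, so that $\detR(1-zg)=\det(1-zg)\det(1-z\bar g)$ for $g\in U(n)$.

\begin{defi}
Let $\ell\ge1$. Two finite subgroups of $U(n)$ are {\em
$\ell$-equivalent} if they have the same series
$$P^\ell_\G(z,w):=\frac1{|\G|}\sum_{g\in\G}\ \prod_{i=1}^\ell
\frac1{\det(1-z_ig)\det(1-w_i\bar g)}.$$
\end{defi}

Setting some variables to zero, we see that $\ell$-equivalent groups are
also $\ell'$-equivalent for $\ell'\le\ell$. The following consequences
are standard representation theory.

\begin{prop}\label{spec}
Let $\G,\G'\subset U(n)$ be fixed point free and $\ell$-equivalent, with
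$\ell<n$. Then:
\begin{enumerate}
\item Every natural operator on a bundle of tensors of order less than
$\ell$ has the same spectrum on $\G\backslash S^{2n-1}$ and on
$\G'\backslash S^{2n-1}$. This includes the Hodge Laplacian on $p$-forms
for $0\le p<\ell$.
\item Let $k\le\ell$ and let $X=SO(2n)/H$, where $H$ is a closed
subgroup containing $SO(2n-k)$ and the groups act freely on $X$. Then
$\G\backslash X$ and $\G'\backslash X$ are isospectral for every
$SO(2n)$-invariant metric on $X$.
\item $\dim\HH_{j,k}^\G=\dim\HH_{j,k}^{\G'}$ for all $j,k$, where
$\HH_{j,k}$ is the space of harmonic polynomials of bidegree $(j,k)$ on
$\C^n$. In particular, the two quotients of $S^{2n-1}$ are isospectral
for every $U(n)$-invariant metric.
\end{enumerate}
\end{prop}

\begin{proof}
Let $h_k$ be the character of $\mathrm{Sym}^k(\R^{2n})$, with $h_k=0$ for
$k<0$. Then $\sum h_k(g)z^k=\detR(1-zg)^{-1}$. Setting $w=z$ in $P^\ell$,
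we find that every product $h_{k_1}\cdots h_{k_\ell}$ has the same average
over $\G$ and over $\G'$.

Let $V_\mu$ be the irreducible representation of $SO(2n)$ with highest
weight $\mu$. If $\mu$ has at most $\ell$ non-zero entries, its character
is given by Weyl's formula \cite[\S24.2]{fh}
$$\chi_\mu=\det\big(h_{\mu_i-i+j}-h_{\mu_i-i-j}\big)_{1\le i,j\le\ell}.$$
This is a linear combination of such products. Hence
\begin{equation}\label{mult}
\dim V_\mu^\G=\dim V_\mu^{\G'}\quad\text{if $\mu$ has at most $\ell$
non-zero entries.}
\end{equation}

For a representation $\tau$ of a closed subgroup $H$, the
$\G$-invariant sections of the associated homogeneous bundle over
$SO(2n)/H$ decompose as
$$\bigoplus_\mu V_\mu^\G\otimes\mathrm{Hom}_H(V_\mu,\tau),$$
and an invariant operator acts on the second factors only. It is thus
enough to check that (\ref{mult}) covers every $\mu$ with
$\mathrm{Hom}_H(V_\mu,\tau)\neq0$.

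By the branching rule \cite[\S25.3]{fh}, the highest weights for
$SO(m-1)\subset SO(m)$ interlace. The number of non-zero entries
therefore grows by at most one at each step. In (1), $H=SO(2n-1)$ and
the weights of $\tau$ have at most $\ell-1$ non-zero entries. In (2), we
start from the trivial representation of $SO(2n-k)$ and take $k$ steps.
This proves both claims.

Finally, $(1-zw)P^1_\G$ is the generating series of the numbers
$\dim\HH_{j,k}^\G$. The $\HH_{j,k}$ are irreducible and pairwise
inequivalent under $U(n)$, so an invariant Laplacian acts on each of them
by a scalar. This proves (3).
\end{proof}

To tell two space forms apart, we use the following criterion. Define
$F^p_\G$ by
\begin{equation}\label{hodge}
\sum_p F^p_\G(z)\,t^p=\frac1{|\G|}\sum_{g\in\G}
\frac{\detR(1+tg)}{\detR(1-zg)}.
\end{equation}

\begin{prop}\label{ikeda}{\rm \cite{ik88}}
Let $0\le p<n$. Two spherical space forms $\G\backslash S^{2n-1}$ and
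$\G'\backslash S^{2n-1}$ are isospectral on $k$-forms for all $k\le p$ if
and only if $F^k_\G=F^k_{\G'}$ for all $k\le p$.
\end{prop}

\section{Complementary representations. Binary dihedral space forms}\label{compl}

From now on, $\G$ is an abstract group of order $N$, and $\rho$ is an
irreducible, fixed point free unitary representation of $\G$, of
dimension $d$. Put $U:=(\Z/N)^\times$.

For $s\in U$, let $\rho^s$ be the Galois conjugate of $\rho$, with
character $g\mapsto\tr\rho(g^s)$, realized by unitary matrices. It is
irreducible, and the eigenvalues of $\rho^s(g)$ are the $s$-th powers of
those of $\rho(g)$. So it is fixed point free as well. Choose a set
$T\subset U$ such that the $\rho^s$, $s\in T$, represent each equivalence
class of conjugates exactly once, and put
$$\Pi:=\bigoplus_{s\in T}\rho^s.$$

\begin{lem}\label{full}
The polynomial $\det(1-z\Pi(g))$ has rational coefficients and depends
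only on the order $e$ of $g$. We denote it by $\Pi_e(z)$.
\end{lem}

\begin{proof}
The Galois group permutes the summands of $\Pi$, so the characteristic
polynomial of $\Pi(g)$ is rational. All its roots are primitive $e$-th
roots of unity. It is therefore a power of the $e$-th cyclotomic
polynomial, and the exponent is fixed by $\dim\Pi$.
\end{proof}

For a proper subset $S=\{s_1,\dots,s_c\}$ of $T$, we split $\Pi$ into
$$\kappa_S:=\bigoplus_{s\in S}\rho^s\qquad\text{and}\qquad
\rho_S:=\bigoplus_{s\in T\smallsetminus S}\rho^s.$$
We set $n:=d(|T|-c)$ and $\G_S:=\rho_S(\G)\subset U(n)$. Then
$M_S:=\G_S\backslash S^{2n-1}$ is a spherical space form, with fundamental
group $\G$ if $n\ge2$. The representation $\rho_S$ is large, but its
spectral data can be read from the small representation $\kappa_S$.

\begin{defi}
Elements $g_1,\dots,g_b$ of $\G$ form a {\em covering family} if every
element of $\G$ is conjugate to a power of one of them. Fix such a
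family, and let $\lambda_{j1},\dots,\lambda_{jd}$ be the eigenvalues of
$\rho(g_j)$. For an ordered subset $S=(s_1,\dots,s_c)$ of $T$ and an
integer $c\times d$ matrix $m$, put
$$\omega_S(j,m):=\prod_{i=1}^c\prod_{\nu=1}^d
\lambda_{j\nu}^{\,s_im_{i\nu}}.$$
The {\em $\ell$-pattern} of $S$ is the function that assigns to each pair
$(j,m)$, with $1\le j\le b$ and all $|m_{i\nu}|\le\ell$, the order of the
root of unity $\omega_S(j,m)$.
\end{defi}

\begin{prop}\label{crit}
If two ordered $c$-element subsets $S,S'$ of $T$ have the same
$\ell$-pattern, then $\G_S$ and $\G_{S'}$ are $\ell$-equivalent.
\end{prop}

\begin{proof}
Let $f_S(g)$ be the term of $P^\ell_{\G_S}$ that corresponds to an element
$g\in\G$ of order $e$. By Lemma \ref{full},
$$f_S(g)=\prod_{k=1}^\ell
\frac{\det(1-z_k\kappa_S(g))\,\det(1-w_k\overline{\kappa_S(g)})}
{\Pi_e(z_k)\,\Pi_e(w_k)}.$$
If $x_{i\nu}$ are the $cd$ eigenvalues of $\kappa_S(g)$, the numerator is
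$$\prod_{k=1}^\ell\prod_{i,\nu}(1-z_kx_{i\nu})(1-w_kx_{i\nu}^{-1})
=\sum_{|m_{i\nu}|\le\ell}a_m(z,w)\prod_{i,\nu}x_{i\nu}^{m_{i\nu}},$$
where the polynomials $a_m$ depend only on $c$, $d$ and $\ell$.

Choose $j$ and $t$ such that $g$ is conjugate to $g_j^t$. For $u\in U$,
the element $g^u$ has order $e$ too, and the eigenvalues of
$\kappa_S(g^u)$ are the $\lambda_{j\nu}^{s_itu}$. Therefore
$$\sum_{u\in U}f_S(g^u)=\frac1{\prod_k\Pi_e(z_k)\Pi_e(w_k)}
\sum_m a_m(z,w)\sum_{u\in U}\omega_S(j,m)^{tu}.$$
The group $U$ permutes the $N$-th roots of unity of any given order
transitively. The innermost sum thus depends only on $t$ and on the order
of $\omega_S(j,m)$. By hypothesis, it is the same for $S$ and for $S'$.

Each map $g\mapsto g^u$ is a permutation of $\G$. Summing over $g$, we
obtain
$$|U|\sum_{g\in\G} f_S(g)=|U|\sum_{g\in\G} f_{S'}(g),$$
which is the claim.
\end{proof}

We apply this first to the binary dihedral group
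$$D^*_{4q}:=\langle a,b\mid a^q=b^4=1,\ bab^{-1}=a^{-1}\rangle,$$
where $q\ge7$ is a prime. Let $\zeta:=e^{2\pi i/q}$ and, for
$1\le s\le(q-1)/2$, let
$$\sigma_s(a):=\begin{pmatrix}\zeta^s&0\\0&\zeta^{-s}\end{pmatrix},\qquad
\sigma_s(b):=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
The element $b^2$ acts as $-1$, and the $2q$ elements outside
$\langle a,b^2\rangle$ have the eigenvalues $\pm\sqrt{-1}$. So the
$\sigma_s$ are fixed point free. They are irreducible and pairwise
inequivalent, and they form the Galois orbit of $\rho:=\sigma_1$. More
precisely, $\sigma_s\cong\rho^u$ for $u\equiv s\pmod q$ and
$u\equiv1\pmod4$. We take these $u$ as the set $T$.

For $2\le s\le (q-1)/2$, let $M(q;s)$ be the space form obtained by
omitting $\sigma_1$ and $\sigma_s$ from $\Pi$. Its dimension is $2q-11$.
For example, $M(13;3)$ and $M(13;5)$ are the quotients of $S^{15}$ by
$$\sigma_2\oplus\sigma_4\oplus\sigma_5\oplus\sigma_6\qquad\text{and}\qquad
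\sigma_2\oplus\sigma_3\oplus\sigma_4\oplus\sigma_6.$$

\begin{thm}\label{dih}
\begin{enumerate}
\item The groups of $M(13;3)$ and $M(13;5)$ are $1$-equivalent. These two
space forms are isospectral on functions, but not on $1$-forms.
\item Let $p\ge0$ and let $q>(p+3)(p+5)$ be a prime. Then $M(q;p+3)$ and
$M(q;p+4)$ are isospectral on $k$-forms for $0\le k\le p$, but not on
$(p+1)$-forms.
\end{enumerate}
In particular, none of these pairs is strongly isospectral.
\end{thm}

\begin{proof}
Call a pair of integers $(i,j)\neq(0,0)$ a {\em relation} for $s$ if
$i+sj\equiv0\pmod q$. Its {\em weight} is
$$\max(|i|-2,0)+\max(|j|-2,0).$$

In case (1), the relations of weight at most $1$ are $\pm(3,-1)$ for
$s=3$, and $\pm(3,2)$, $\pm(2,-3)$ for $s=5$. All of them have weight
exactly $1$.

In case (2), a relation of weight at most $p+1$ has $|i|,|j|\le p+3$.
Then $|i+sj|\le(p+3)(p+5)<q$ for both values of $s$, so $i=-sj$. The only
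such relations are $\pm(p+3,-1)$ for $s=p+3$, and they have weight $p+1$.
There are none for $s=p+4$.

\smallskip
We now prove the $1$-equivalence in (1). The elements $g_1=ab^2$ and
$g_2=b$ form a covering family. The roots of unity $\omega_S(2,m)$ do not
depend on $s$. For $|m_{i\nu}|\le1$ we have
$\omega_S(1,m)=\pm\zeta^{i+sj}$, where $|i|,|j|\le2$, and where $i$, $j$
and the sign depend only on $m$. As there is no relation of weight $0$,
the two $1$-patterns agree, and Proposition \ref{crit} applies.

\smallskip
For the remaining claims, let $\mathcal F_s(z,t)$ be the series
(\ref{hodge}) of $M(q;s)$. The elements of order $1$, $2$ and $4$
contribute terms that do not depend on $s$. Put
$$\Phi(z):=1+z+\dots+z^{q-1},\qquad
y(z,\lambda):=(1-z\lambda)^2(1-z\lambda^{-1})^2.$$
For $\lambda=\zeta^k\ne1$ we have
$$\detR(1-z\Pi(a^k))=\Phi(z)^2,\qquad
\detR(1-z\sigma_s(a^k))=y(z,\lambda^s).$$
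The term of $a^k$ is therefore
$$\frac{\Phi(-t)^2}{\Phi(z)^2}\,v(\lambda)\,v(\lambda^s),\qquad
v(\lambda):=\frac{y(z,\lambda)}{y(-t,\lambda)}
=\sum_{i\in\Z}v_i(z,t)\lambda^i,$$
where we expand in powers of $t$. The term of $a^kb^2$ is obtained by
replacing $(z,t)$ with $(-z,-t)$. We have $v_{-i}=v_i$ and
\begin{align*}
v_1&=-2z(1+z^2)+O(t),\\
v_i&=(i-1)z^2(-t)^{i-2}+O(t^{i-1})\qquad(i\ge2).
\end{align*}
In particular, $v_iv_j$ vanishes in $t$ at least to the order given by the
weight of $(i,j)$.

Let $R_s:=\sum v_iv_j$, summed over the relations for $s$. Then
$$\sum_{k=1}^{q-1}v(\zeta^k)v(\zeta^{sk})=qR_s+qv_0^2-v(1)^2,$$
and hence
\begin{equation}\label{diff}
4(\mathcal F_s-\mathcal F_{s'})=D(z,t)+D(-z,-t),\qquad
D:=\frac{\Phi(-t)^2}{\Phi(z)^2}\,(R_s-R_{s'}).
\end{equation}
Put $p=0$ in case (1). The lists of relations give
$R_s-R_{s'}=r(z)\,t^{p+1}+O(t^{p+2})$. In case (1), the leading term comes
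from $2v_3v_1-4v_3v_2$, so that
$$r(z)=8z^3(1+z+z^2).$$
In case (2), it comes from $2v_{p+3}v_1$, so that
$$r(z)=4(-1)^p(p+2)\,z^3(1+z^2).$$

By (\ref{diff}), the functions $F^0,\dots,F^p$ of the two space forms
agree, and their functions $F^{p+1}$ differ by
$$\frac14\left(\frac{r(z)}{\Phi(z)^2}
+(-1)^{p+1}\frac{r(-z)}{\Phi(-z)^2}\right).$$
This has a pole at $z=\zeta$, because $r(\zeta)\ne0$ and
$\Phi(-\zeta)\neq0$. In particular it is not zero, and we conclude by
Proposition \ref{ikeda}.
\end{proof}

\begin{cor}\label{inf}
For every $m\ge1$ prime to $26$, there are two isospectral spherical space
forms of dimension $15$, with fundamental group $D^*_{52}\times\Z_m$, that
are not strongly isospectral.
\end{cor}

\begin{proof}
Let $\G_1,\G_2\subset U(8)$ be the groups of Theorem \ref{dih}(1), and let
$Z$ be the group of scalar $m$-th roots of unity. The orders are coprime,
so $\G_iZ\cong\G_i\times Z$ is fixed point free. Its invariants in
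$\HH_{j,k}$ are $\HH_{j,k}^{\G_i}$ if $j\equiv k\pmod m$, and zero
otherwise. The quotients are thus isospectral by Proposition
\ref{spec}(3).

A bijection $\G_1Z\to\G_2Z$ that preserves characteristic polynomials
would preserve the orders of elements. It would therefore map $\G_1$ onto
$\G_2$. This is impossible, because these two groups have different
functions $F^1$. We conclude by Pesce's theorem.
\end{proof}

\section{Fixed point free groups of bounded degree}\label{bounded}

For a general group we do not list the relations. We show instead that
there are far fewer patterns than subsets $S$, even after strongly
isospectral space forms have been identified.

A group that acts freely and isometrically on $S^m$ has, by
complexification, a fixed point free unitary representation of dimension
$m+1$. So the result announced in the introduction follows from
Proposition \ref{spec}(1) and the next theorem.

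\begin{thm}\label{main}
For all positive integers $d_0,\ell,r$ there is an integer $N_0$ with the
following property. Let $\G$ be a group of order $N\ge N_0$ that has a
fixed point free unitary representation of dimension at most $d_0$. Then,
for some $n$ with $\ell<n\le N$, there are at least $N^r$ fixed point free
subgroups of $U(n)$, all isomorphic to $\G$, such that:
\begin{enumerate}
\item any two of them are $\ell$-equivalent, so that all the conclusions
of Proposition \ref{spec} hold;
\item no two of the corresponding spherical space forms are strongly
isospectral.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\rho$ be an irreducible summand of the given representation, of
dimension $d\le d_0$. We use the notation of Section \ref{compl}.

By Jordan's theorem \cite[(36.13)]{cr}, there is a number $J$, depending
only on $d_0$, such that $\G$ has an abelian normal subgroup $A$ of index
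$k\le J$. This subgroup is cyclic. Fix a generator $a$ of $A$ and an
eigenvalue $\lambda$ of $\rho(a)$.

We first show that the Galois orbit of $\rho$ is large.

\begin{lem}\label{orbit}
For any $\xi\in\C$, at most $J$ elements $s\in U$ satisfy
$\lambda^s=\xi$. Moreover,
$$\frac{\varphi(N)}{dJ}\le|T|\le\frac N{d^2},$$
where $\varphi$ is Euler's function.
\end{lem}

\begin{proof}
Since $\lambda$ is a primitive root of unity of order $|A|$, the equation
determines $s$ modulo $|A|$. This leaves at most $N/|A|\le J$ classes
modulo $N$.

If $\rho^s\cong\rho$, then $\lambda^s$ is one of the $d$ eigenvalues of
$\rho(a)$. The stabilizer of the class of $\rho$ in $U$ therefore has at
most $dJ$ elements, which gives the lower bound. The upper bound holds
because the squares of the degrees of the irreducible representations add
up to $N$.
\end{proof}

The next lemma will bound the number of patterns.

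\begin{lem}\label{cover}
The group $\G$ has a covering family of at most $J^2$ elements.
\end{lem}

\begin{proof}
Fix $g\in\G$ and consider the endomorphism
$$\phi:A\to A,\qquad \phi(x):=g^{-1}xgx^{-1}.$$
Its kernel $K$ is the centralizer of $g$ in $A$. Let $I$ be its image, so
that $|K|\,|I|=|A|$.

As $g^k\in A$ acts trivially on $A$, the product
$\prod_{j=0}^{k-1}g^{-j}yg^j$ telescopes to $1$ for every $y\in I$. If
also $y\in K$, this product equals $y^k$. The cyclic group $K\cap I$ thus
has at most $k$ elements, and
$$[A:KI]=|K\cap I|\le k.$$

Let $Y$ be a set of representatives of $A/KI$. Every element of the coset
$gA$ can be written as
$$gyx\,\phi(x')=x'(gyx)x'^{-1},\qquad y\in Y,\ x\in K,\ x'\in A.$$
It is therefore conjugate to an element of $\langle gy,K\rangle$. This
subgroup is abelian, because $K$ commutes with both $g$ and $y$, and so it
is cyclic.

The coset $gA$ is thus covered by the conjugates of at most $k$ cyclic
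subgroups. There are $k$ cosets, and it remains to choose a generator of
each of these subgroups.
\end{proof}

Finally, we bound the size of a strongly isospectral subfamily.

\begin{lem}\label{few}
Fix a subset $S'\subset T$ with $c<|T|$ elements. There are at most
$N(2cdJ)^c$ subsets $S\subset T$ with $c$ elements such that $M_S$ is
strongly isospectral to $M_{S'}$.
\end{lem}

\begin{proof}
For such an $S$, Pesce's theorem gives an element $g\in\G$ with
$$\detR(1-z\rho_S(a))=\detR(1-z\rho_{S'}(g)).$$
Both representations are faithful, so $g$ and $a$ have the same order. By
Lemma \ref{full}, $\detR(1-z\Pi(a))=\detR(1-z\Pi(g))$. Dividing one
equality by the other, we get
$$\detR(1-z\kappa_S(a))=\detR(1-z\kappa_{S'}(g)).$$

There are at most $N$ possibilities for $g$. Once $g$ is chosen, each
$\lambda^s$ with $s\in S$ lies among the eigenvalues of $\kappa_{S'}(g)$
and their conjugates. These are at most $2cd$ numbers. By Lemma
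\ref{orbit}, there remain at most $2cdJ$ possibilities for each element of
$S$.
\end{proof}

We can now count. Put $c:=r+2$, and order each $c$-element subset of $T$
in some way. Use the covering family of Lemma \ref{cover}. An
$\ell$-pattern is then a function on a set of at most
$$C:=J^2(2\ell+1)^{cd_0}$$
pairs $(j,m)$, and its values are divisors of $N$. If $\delta(N)$ denotes
the number of these divisors, there are at most $\delta(N)^C$ patterns.
Some pattern is therefore shared by at least
$\binom{|T|}c\,\delta(N)^{-C}$ subsets $S$. By Proposition \ref{crit}, the
corresponding groups $\G_S$ are pairwise $\ell$-equivalent.

Among these subsets, we keep one from each strong isospectrality class. By
Lemma \ref{few}, at least
\begin{equation}\label{count}
\frac{\binom{|T|}{c}}{\delta(N)^C\,N\,(2cd_0J)^c}
\end{equation}
of them remain.

The numbers $c$, $C$ and $J$ depend only on $d_0$, $\ell$ and $r$. As
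$N\to\infty$, we have $\delta(N)=N^{o(1)}$ and $\varphi(N)=N^{1-o(1)}$
\cite[Theorems 315 and 327]{hw}. By Lemma \ref{orbit}, it follows that
$|T|\ge N^{1-o(1)}$, uniformly in $\G$. So (\ref{count}) is at least
$N^{r+1-o(1)}$, which exceeds $N^r$ for large $N$. The same lemma shows
that $n=d(|T|-c)$ satisfies $\ell<n\le N$ for large $N$.
\end{proof}

\begin{rem}
Proposition \ref{spec}(2) applies to the Stiefel manifolds of orthonormal
$k$-frames in $\R^{2n}$, for $k\le\ell$. For odd $k\le\ell$, it applies
also to the Grassmannians of oriented $k$-planes. Indeed, an orthogonal
map that preserves an oriented plane of odd dimension has a fixed vector
in it, so the groups act freely. We obtain in this way isospectral locally
symmetric spaces of any odd rank whose groups are non-cyclic and not
almost conjugate in $O(2n)$.
\end{rem}

\noindent{\bf Example.}
The generalized quaternion group of order $2^j$ lies in $SU(2)$, so
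Theorem \ref{main} applies to it for large $j$.

If $H$ is any group with a fixed point free unitary representation, and
$m$ is prime to $|H|$, then adding the scalar $m$-th roots of unity gives
such a representation of $H\times\Z_m$, of the same dimension. The theorem
thus applies to $H\times\Z_m$ for all large $m$ prime to $|H|$. Taking for
$H$ the binary icosahedral group, we get examples with non-solvable
fundamental group.

\medskip
We do not know whether the bound on the dimension of the representation
can be removed from Theorem \ref{main}, nor whether $15$ is the least
dimension in which non-cyclic examples occur. Our construction prescribes
the degree up to which the spectra on forms agree before the dimension is
chosen. It therefore leaves open whether two space forms with non-cyclic
groups can be isospectral on forms of {\em all} degrees without being
strongly isospectral, as the lens spaces of \cite{lmr} are.

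\end{document}
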